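# The K-theory of L^p Roe algebras: independence of p and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhou asked whether the K-theory of the $L^p$ Roe algebra of a proper metric space is independent of $p\in(1,\infty)$, and proved this in finite asymptotic dimension. We prove independence for a larger class. It contains their spaces, all bounded geometry spaces that coarsely embed into a Banach space with Property (H), and iterated extensions of such spaces. We also show that the general answer is no: for each $q\ge2$ there is a locally finite graph whose $L^p$ Roe algebra has zero K-theory exactly when $q/(q-1)\le p\le q$.

## 1. Introduction

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. Let $X$ be a proper metric space with a countable dense subset $Z$. The algebra $B^p(X)$ is the norm closure of the locally compact, finite propagation operators on $\ell^p(Z;\ell^p)$. Thus $B^2(X)=C^*(X)$. Transposition is an anti-isomorphism $B^p(X)\to B^{p'}(X)$, so these two algebras have the same K-theory.

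### Previous results

Independence of $p$ has been obtained through the $L^p$ coarse Baum–Connes conjecture.

- Zhang and Zhou [ZZ] treated proper spaces of finite asymptotic dimension, without assuming bounded geometry. Zhang [Z] treated certain open cones.
- Wang, Xie, Yu and Zhu [WXYZ] treated bounded geometry spaces that coarsely embed into some $\ell^q$, using a variant of $B^p(X)$. Guo, Luo and Wang [GLW] transferred their theorem to $B^p(X)$.

For $p=2$, the coarse assembly map is known to be injective for bounded geometry spaces that embed into Property (H) spaces [CWY], and bijective for certain relative expanders [DWY]. The counterexamples to the $L^p$ conjecture in [CN] do not decide independence of $p$. I know of no earlier example where independence fails.

### New results

A real Banach space $E$ has *Property (H)* [KY] if there are:

- increasing finite-dimensional subspaces $E_j\subset E$ with dense union;
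- increasing finite-dimensional subspaces $E_j'$ of a Hilbert space;
- a uniformly continuous map between the unit spheres of the two unions that restricts to homeomorphisms $S(E_j)\to S(E_j')$.

Examples are $\ell^q$ and the Schatten classes $S_q$, for $1\le q<\infty$.

Call a metric space *finitistic* if, for every $R$, it is covered by finitely many uniformly bounded $R$-disjoint families of sets. The number of families may depend on $R$. Call it *admissible* if it is finitistic and coarsely embeds into a Banach space with Property (H).

A collection of maps is *controlled* if for every $R$ there is $R'$ such that all the maps send $R$-close points to $R'$-close points.

**Definition.** A collection $\mathfrak X$ of metric spaces has *height* $0$ if it is uniformly bounded. It has height at most $j+1$ if there are an admissible space $Y$ and controlled maps $g_X:X\to Y$, $X\in\mathfrak X$, such that for every $R$ the collection of all preimages of $R$-balls has height at most $j$.

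**Theorem A.** *If a proper metric space $X$ has finite height, then $K_*(B^p(X))\cong K_*(C^*(X))$ for all $1<p<\infty$.*

Admissible spaces have height at most $1$. Spaces of bounded geometry are finitistic. Spaces of finite asymptotic dimension are finitistic and coarsely embed into Hilbert space [Roe]. So Theorem A contains the main theorem of [ZZ] and the independence that follows from [WXYZ, GLW].

Extensions of admissible groups by admissible groups have height at most $2$. So do the relative expanders of Arzhantseva and Tessera [AT], by the extension structure described in [DWY, §2]. These have bounded geometry and do not coarsely embed into any $\ell^q$, $q<\infty$.

For the negative result, let $H_n=(\mathbb Z/2)^n$, with Hamming distance $h$, and let $G_n=H_n/\langle(1,\dots,1)\rangle$. Fix positive integers $k=(k_n)_{n\ge3}$. Join two points of $G_n$ by an edge if they have lifts at Hamming distance at most $k_n$. Also join $0\in G_n$ to $0\in G_{n+1}$. This gives a connected, locally finite graph $X_k$. Put
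$$\alpha(p)=2-\frac2\pi\arcsin\Big|1-\frac2p\Big|.$$

**Theorem B.** *We have $K_0(B^p(X_k))=K_1(B^p(X_k))=0$ if and only if $\inf_n k_n^{\alpha(p)}/n>0$.*

Taking $k_n=\lceil n^{1/\alpha(q)}\rceil$ gives the following.

**Corollary C.** *For each $q\in[2,\infty)$ there is a connected, locally finite graph $X$ with $K_*(B^p(X))=0$ exactly when $q'\le p\le q$. Hence two exponents give isomorphic K-theory for all proper metric spaces if and only if they are equal or conjugate.*

Every $X_k$ coarsely embeds into Hilbert space. Indeed, the map $x\mapsto(nk_n)^{-1/2}((-1)^{x_i+x_j})_{i,j}$ is defined on $G_n$ and has squared distances $8h(n-h)/(nk_n)$. Place these images in mutually orthogonal directions along a line. So the finitistic hypothesis cannot be dropped from Theorem A.

Independence of $p$ for *all* bounded geometry spaces is not settled here. We make no claims about $p=1$ or about assembly maps.

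**Sources of the methods.** Theorem A builds on the finite-dimensional Bott–Dirac strategy of [WY, Ch. 12], as developed in [DWY, WXYZ]. We use the Dirac operator on $L^p$, with bounds independent of the dimension. Rademacher embeddings are used as in [GLW]. Theorem B is inspired by Yu's high-dimensional spheres [Yu]. The use of lens domains in Lemma 3.1 follows Eskenazis and Ivanisvili [EI]. For $p=2$, Lemma 3.2 is the polynomial approximation of the AND function [NS].

## 2. Roe algebras of families

For a finite set $I$ of exponents and a matrix $T$, let $\|T\|_I$ be the largest of its operator norms on $\ell^r$, $r\in I$. We have $\|S\otimes T\|_I\le\|S\|_I\|T\|_I$, and the norm of a direct sum is the supremum of the norms.

A *family* is a sequence $\mathcal Y=(Y_n)$ of countable metric spaces. Consider bounded sequences $(T_n)$ of uniformly bounded propagation, where $T_n$ is a finitely supported matrix indexed by $Y_n\times\mathbb N$. Let $A^I(\mathcal Y)$ be their completion, and let $A_0^I(\mathcal Y)$ be the ideal of sequences tending to zero.

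We write $T_{xy}$ for the blocks of a matrix, and $\mathrm{pt}$ for the family of one-point spaces. We also allow any countable index set with a *position* map to $Y_n$, by embedding it in $Y_n\times\mathbb N$ over $Y_n$. We use two standard facts.

**(F1)** Controlled maps induce homomorphisms, by changing positions. The induced maps on K-theory do not depend on the embeddings, and do not change if positions move by a uniformly bounded amount. Indeed, any two choices are conjugate by a $2\times2$ matrix of multipliers, as in [ZZ, Lemma 2.8].

**(F2)** Given subsets $Z_n\subset Y_n$, the closure of the sequences supported within bounded distance of $\mathcal Z$ is an ideal, the *ideal near $\mathcal Z$*. By (F1) and continuity, its K-theory is that of $A^I(\mathcal Z)$. This gives a Mayer–Vietoris sequence for every excisive decomposition $\mathcal Y=\mathcal Z\cup\mathcal Z'$, as in [HRY]. *Excisive* means that points uniformly close to both parts are uniformly close to their intersection.

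Define $\widetilde A^I(\mathcal Y)$ like $A^I(\mathcal Y)$, but with each $T_n$ a continuous path of matrices on $[0,1]$, and with the supremum norm. No equicontinuity in $n$ is required. The next lemma is the usual stacking argument; compare [Yu, WY].

**Lemma 2.1.**

1. Evaluation at $0$ and evaluation at $1$ induce the same map $K_*(\widetilde A^I(\mathcal Y))\to K_*(A^I(\mathcal Y))$.
2. Suppose $f_n^j:Y_n\to Z_n$, $0\le j\le m_n$, is a controlled collection, and $f_n^j$ is close to $f_n^{j+1}$ uniformly in $n,j$. Then $(f_n^0)$ and $(f_n^{m_n})$ induce the same map on K-theory.

*Proof.* After suspending, it suffices to treat a $K_1$ class $[u]$. Choose $0=t_{n,0}<\dots<t_{n,m_n}=1$ with
$$\|u_n(t_{n,j})-u_n(t_{n,j+1})\|\le(2\|u^{-1}\|)^{-1}.$$
Direct sums increase neither norms nor propagation. So $\bigoplus_{j<m_n}u_n(t_{n,j})$ and $\bigoplus_{j>0}u_n(t_{n,j})$ define invertibles over $A^I(\mathcal Y)^+$, and the segment between them consists of invertibles. Cancelling the common summands in K-theory proves (1).

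For (2), apply (F1) to the homomorphisms $\bigoplus_{j<m_n}(f_n^j)_*$ and $\bigoplus_{j>0}(f_n^j)_*$, and cancel in the same way. ∎

## 3. Proof of Theorem B

In this section $I=\{p\}$, and constants depend only on $p$. Put
$$\phi=\arcsin|1-2/p|,\qquad\alpha=2-2\phi/\pi,\qquad\Sigma=\{re^{i\theta}:r\ge0,\ |\theta|\le\phi\}.$$

Let $\mathsf K\subset\mathbb C$ be compact, convex and not a point. Let $g_{\mathsf K}$ be its Green function with pole at infinity, extended by zero on $\mathsf K$. The Bernstein–Walsh inequality says that every polynomial $F$ of degree at most $m$ satisfies
$$\|F(z)\|\le e^{m g_{\mathsf K}(z)}\max_{\mathsf K}\|F\|.\tag{1}$$
By Hahn–Banach, this holds with Banach space coefficients.

### 3.1. Two estimates on the cube

**Lemma 3.1.** Let $T$ be a finitely supported matrix on $H_n\times\mathbb N$ of Hamming propagation at most $m$. Then $\partial T:=(h(x,y)T_{xy})$ satisfies $\|\partial T\|\le Cm^\alpha\|T\|$.

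*Proof.* Let $Z$ be the set of $z\in\mathbb C$ such that, for all $n$ and $i$, multiplying the blocks with $x_i\ne y_i$ by $1-z$ is a contraction. This set is convex.

Let $\sigma$ be the flip on $\mathbb C^2$. Take unit vectors $\xi\in\ell^p_2$ and $\eta\in\ell^{p'}_2$ with bilinear pairing $\langle\xi,\eta\rangle=1$. Define the isometry $(V\psi)(x)=\psi(x)\otimes\sigma^{x_i}\xi$. Let $V^+$ be the contraction that pairs with $\sigma^{x_i}\eta$ at $x$. Computing the blocks of $V^+(T\otimes1)V$ shows that $1-\langle\sigma\xi,\eta\rangle\in Z$.

For real $u,\theta$, choose
$$\xi=\frac{(e^{u/p},\,e^{-u/p+i\theta})}{(2\cosh u)^{1/p}},\qquad\eta=\frac{(e^{u/p'},\,e^{-u/p'-i\theta})}{(2\cosh u)^{1/p'}}.$$
Then $\langle\sigma\xi,\eta\rangle=\cosh((1-2/p)u+i\theta)/\cosh u$. Taking $\theta=\pm u\cos\phi$, we find that $Z$ contains the conjugate points
$$1-\frac{\cosh(u\sin\phi\pm iu\cos\phi)}{\cosh u}=u^2e^{\mp i\phi}\cos\phi+O(u^4).$$
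By convexity, $Z$ contains an interval $[0,x_0]$ and a region
$$\{x+iy:0\le x\le x_0,\ |y|\le x\tan\phi-C_0x^2\}.$$

Let $\mathsf K$ be the lens bounded by the circular arcs from $0$ to $\delta$ that leave $0$ at angles $\pm\phi$. If $\phi=0$, it is a segment. The arcs have curvature $2\sin\phi/\delta$, so $\mathsf K\subset Z$ for small $\delta>0$. Its Green function is
$$g_{\mathsf K}(z)=\log\Big|\frac{1+\zeta}{1-\zeta}\Big|,\qquad\zeta=\Big(\frac z{z-\delta}\Big)^{1/\alpha}.$$
Hence $g_{\mathsf K}(z)\le C|z|^{1/\alpha}$.

The polynomial $F(z)=((1-z)^{h(x,y)}T_{xy})$ has degree at most $m$. Composing the contractions for $i=1,\dots,n$ gives $\|F\|\le\|T\|$ on $\mathsf K$. By (1), $\|F(z)\|\le C\|T\|$ for $|z|=m^{-\alpha}$. Cauchy's estimate for $F'(0)=-\partial T$ finishes the proof. ∎

For $0\le t\le1/2$, let $\mu_t$ be the product measure on $H_n$ for which each coordinate equals $1$ with probability $t$. The matrices
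$$\Pi_t=\big(\mu_t(x)^{1/p}\mu_t(y)^{1/p'}\big)_{x,y}$$
form a continuous path of rank one idempotents of norm one. It starts at the coordinate projection onto $\delta_0$ and ends at the averaging operator.

**Lemma 3.2.** There is $m_0$ with the following property. If $m\ge m_0$ and $m^\alpha\ge9n$, then there is a continuous path $S_t$ of matrices of Hamming propagation at most $2m$ with
$$\|S_t-\Pi_t\|\le Cn/m^\alpha\qquad(0\le t\le1/2).$$
Moreover, $S_{1/2}$ is translation invariant.

*Proof.* Put $\varepsilon=9n/m^\alpha\le1$ and $W=\Sigma\cap\{|\lambda|\le2n\}$.

*Step 1: a polynomial.* We construct $q$ of degree at most $2m$ with
$$q(0)=1,\qquad|q(\lambda)|\le C\varepsilon^2|\lambda|^{-2}\quad\text{whenever }\operatorname{dist}(\lambda,W)\le\varepsilon.\tag{2}$$

Let $\mathsf K=\Sigma\cap\{|z|\le1\}$. The map $\zeta=(-z)^{1/\alpha}$ takes $\{|z|<1\}\setminus\Sigma$ onto the right half-disc. There $g_{\mathsf K}$ is positive and harmonic, and it vanishes on the diameter. By reflection, it is comparable to $\operatorname{Re}\zeta$ for $|z|\le1/2$. Consequently
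$$g_{\mathsf K}(z)\le C\operatorname{dist}(z,\Sigma)^{1/\alpha}\quad(|z|\le\tfrac12),\qquad g_{\mathsf K}(-x)\ge cx^{1/\alpha}\quad(0\le x\le\tfrac12).\tag{3}$$

Let $\Phi$ be the exterior conformal map of $\mathsf K$, so that $\log|\Phi|=g_{\mathsf K}$. Let $F_m$ be the Faber polynomial, that is, the polynomial part of $\Phi^m$. Since $\mathsf K$ is convex, $|F_m|\le2$ on $\mathsf K$ [KP]. The maximum principle then gives $|F_m-\Phi^m|\le3$ off $\mathsf K$.

By (3), there are constants $b,m_0$ such that, for $m\ge m_0$, we have $bm^{-\alpha}\le1/6$ and $|F_m(-bm^{-\alpha})|\ge3$. Since $|F_m(0)|\le2$, some $z_0\in[-bm^{-\alpha},0]$ satisfies $|F_m'(z_0)|\ge m^\alpha/b$. Set
$$q(\lambda)=\left(\frac{F_m(z_0+z)-F_m(z_0)}{zF_m'(z_0)}\right)^2,\qquad z=\frac\lambda{9n}.$$
For $\lambda$ as in (2), we have $|z_0+z|\le1/2$ and $\operatorname{dist}(z_0+z,\Sigma)\le(b+1)m^{-\alpha}$. By (1) and (3), the numerator is bounded by a constant. This proves (2).

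*Step 2: resolvent bounds.* Let $P_{i,t}$ be the one-coordinate version of $\Pi_t$, acting in coordinate $i$. Put $L_t=\sum_i(1-P_{i,t})$ and $S_t=q(L_t)$. This path is continuous, has propagation at most $2m$, and is translation invariant at $t=1/2$.

By continuity it suffices to estimate the error for $t>0$. Multiplication by $\mu_t^{1/p}$ identifies $L^p(\mu_t)$ with $\ell^p(H_n)$. Under this identification, $P_{i,t}$ is integration in coordinate $i$, and $\Pi=\Pi_t$ is the expectation. Write $L=L_t$.

Put $a^*=|a|^{p-2}\bar a$. Differentiating along the segment $z_s=b+s(a-b)$ gives
$$(a-b)(a^*-b^*)=|a-b|^2\int_0^1|z_s|^{p-2}\Big(\frac p2+\frac{p-2}2e^{i\theta_s}\Big)ds$$
for some real $\theta_s$. This number therefore lies in $\Sigma$; compare [LP].

For a unit vector $\psi$, the number $\int(L\psi)\psi^*\,d\mu_t$ is a nonnegative combination of such terms. Its modulus is at most $2n$, so it lies in $W$. Pairing $(\lambda-L)\psi$ with $\psi^*$ gives
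$$\|(\lambda-L)^{-1}\|\le\operatorname{dist}(\lambda,W)^{-1}.\tag{4}$$

For $s\ge0$, the operator $e^{-sL}(1-\Pi)$ has norm at most $e^{-s}$ on $L^2$, and at most $2$ on $L^1$ and $L^\infty$. By interpolation, its $L^p$ norm is at most $2e^{-2c_0s}$, where $c_0=\min(1/p,1/p')$. Taking the Laplace transform gives
$$\|(\lambda-L)^{-1}(1-\Pi)\|\le2/c_0\qquad(\operatorname{Re}\lambda=c_0).\tag{5}$$

*Step 3: the contour integral.* Let $\Gamma$ be the boundary of the convex set
$$\{\lambda:\operatorname{dist}(\lambda,W)\le\varepsilon,\ \operatorname{Re}\lambda\ge c_0\}.$$
It surrounds $\{1,\dots,n\}$, which is the spectrum of $L$ on $\ker\Pi$. Since $q(0)=1$,
$$q(L)-\Pi=\frac1{2\pi i}\oint_\Gamma q(\lambda)(\lambda-L)^{-1}(1-\Pi)\,d\lambda.$$
The curve $\Gamma$ avoids $\{|\lambda|<c_0\}$. By convexity, its length inside $\{|\lambda|\le r\}$ is at most $2\pi r$. Hence $\int_\Gamma|\lambda|^{-2}|d\lambda|\le C$. By (2), (4) and (5), the contour integral has norm at most $C\varepsilon$. ∎

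### 3.2. Reduction to the family $\mathcal G=(G_n)$

Let $A=A^{\{p\}}(\mathcal G)$, and let $c:A\to A^{\{p\}}(\mathrm{pt})$ forget positions.

**Lemma 3.3.** The inclusion of the base points $0\in G_n$ splits $c_*$, and $K_*(B^p(X_k))\cong\ker c_*$.

*Proof.* The first assertion follows from (F1).

Let $J\subset B^p(X_k)$ be the ideal near the ray of base points. Then $K_*(J)=K_*(B^p(\mathbb N))=0$, by the Eilenberg swindle that sends an operator to the direct sum of all its right translates. Let $J'\subset A$ be the ideal near the base points.

Compact operators on $\ell^p$ are limits of finite matrices, so $A$ is the block diagonal subalgebra of $B^p(X_k)$. The block diagonal compression $\mathbb E$ is contractive and maps $J$ into $J'$. Also $T-\mathbb E(T)\in J$ for all $T$, because a path between different blocks passes through their base points. Therefore $B^p(X_k)/J\cong A/J'$. The lemma follows from (F2) and the two six-term sequences. ∎

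### 3.3. Vanishing

Assume $\inf_nk_n^\alpha/n>0$. Write $\bar g\in G_n$ for the image of $g\in H_n$. For $T\in A$, consider $T_n\otimes\Pi_t$, and give the index $(x,g)\in G_n\times H_n$ the position $x+\bar g$.

Apply Lemma 3.2 with $m=Rk_n$, for a large integer $R$. The matrix $T_n\otimes S_t$ has graph propagation at most $\operatorname{prop}(T_n)+2R$. It differs from $T_n\otimes\Pi_t$ by $O(R^{-\alpha})\|T\|$, uniformly in $n$ and $t$. So $T\mapsto(T_n\otimes\Pi_t)$ is a homomorphism $A\to\widetilde A^{\{p\}}(\mathcal G)$. At $t=0$ it induces the identity on K-theory. By Lemma 2.1, it also does so at $t=1/2$.

Choose a section $s:G_n\to H_n$ with $s(0)=0$. Relabel $(x,g)$ as $(y,z)$, where $y=x+\bar g$ and $z=s(y)+g$. The position is now $y$, and $\bar z=x$. The blocks of $T_n\otimes\Pi_{1/2}$ become $2^{-n}(T_n)_{\bar z\bar z'}$. Thus this matrix is
$$\Pi_{G_n}\otimes\Big(T_n\otimes\tfrac12\begin{pmatrix}1&1\\1&1\end{pmatrix}\Big),\tag{6}$$
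where $\Pi_{G_n}$ is averaging on $G_n$, and only the first factor carries a position.

Restricting $S_{1/2}$ to functions invariant under the antipodal map approximates $(\Pi_{G_n})$ uniformly by sequences of finite propagation. So (6) defines an element of $A$ for *every* bounded sequence $(T_n)$ of finite matrices, whatever its propagation. Hence the identity of $K_*(A)$ factors through $c_*$, and $\ker c_*=0$.

### 3.4. Nonvanishing

Assume $\inf_nk_n^\alpha/n=0$. Passing to a subsequence passes to direct summands of $A$ and of $c$. So we may assume $k_n^\alpha/n\to0$.

*Lifting to the cube.* Let $T\in A$ have propagation at most $R\in\mathbb N$, and put $m=Rk_n$. For large $n$ we have $m<n/4$. Define a matrix on $H_n\times\mathbb N$ by
$$(\widehat T_n)_{xy}=\begin{cases}(T_n)_{\bar x\bar y},&h(x,y)<n/2,\\0,&\text{otherwise.}\end{cases}$$
It has Hamming propagation at most $m$ and commutes with the antipodal map $\tau$. For any two finite propagation sequences, lifting is multiplicative for large $n$.

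The matrix $\widehat T_n+\widehat T_n\tau$ has blocks $(T_n)_{\bar x\bar y}$, so its norm is $2\|T_n\|$. The operation $1-\partial/n$ is contractive, since it is the average over $i$ of the compressions to $\{x_i=y_i\}$. Since $h(x,\tau y)=n-h(x,y)$,
$$(1-\partial/n)(\widehat T_n+\widehat T_n\tau)=\widehat T_n-\tfrac1n\partial\widehat T_n+\tfrac1n(\partial\widehat T_n)\tau.$$
Lemma 3.1 now gives
$$\|\widehat T_n\|\le2\|T_n\|+\frac{2C(Rk_n)^\alpha}{n}\|\widehat T_n\|.$$
Therefore $\limsup_n\|\widehat T_n\|\le2\|T\|$, a bound independent of $R$.

Let $T_n^\pm$ be the restrictions of $\widehat T_n$ to the $\pm1$ eigenspaces of $\tau$. Identify both eigenspaces with $\ell^p(G_n\times\mathbb N)$ using the section $s$. We obtain bounded homomorphisms
$$\pi_\pm:A\to\mathcal Q:=A^{\{p\}}(\mathrm{pt})/A_0^{\{p\}}(\mathrm{pt}),$$
which agree on sequences supported at the base points.

*A parity obstruction.* Suppose that $\ker c_*=0$. Then all of $K_*(A)$ comes from the base points, so
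$$(\pi_+)_*=(\pi_-)_*.\tag{7}$$

Let $v_j\in H_n$ consist of $j$ ones followed by $n-j$ zeros. The points $\bar v_j$, $j\in\mathbb Z/n$, form a cycle in $G_n$. Let $u_n$ be the permutation matrix that shifts the indices $(\bar v_j,1)$ cyclically and fixes all others. Then $u=(u_n)$ is invertible in $1+A$.

The cycle lifts to a path from $0$ to its antipode. Hence $u_n^-$ is a signed cyclic shift whose signs have product $-1$, and
$$\det u_n^-=-\det u_n^+\in\{\pm1\}.\tag{8}$$

A cycle is a product of two involutions, and an involution $1-2e$ is joined to $1$ by the path $1+(e^{i\pi t}-1)e$. So $c_*[u]=0$, and therefore $[u]=0$ in $K_1(A)$.

After stabilizing, choose a path $w(t)$ of invertibles in $1+M_N(A)$ from $1$ to $u$. We may take it piecewise linear, with vertices in the dense subalgebra used to define $A$. For large $n$, all the $w_n^\pm(t)$ are then invertible and differ from $1$ by finite matrices.

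Let $\iota$ reverse the order of the coordinates. It is an isometry of $H_n$ commuting with $\tau$, and $\iota\bar v_j=\bar v_{-j}$. Thus $\iota u\iota=u^{-1}$, and
$$\ell(t)=w(t)\,\iota w(t)\iota$$
is a loop. By Bott periodicity it defines a class in $K_0(A)$.

We have $\det\ell_n^\pm(t)=(\det w_n^\pm(t))^2$. The winding number of this function is even if $\det u_n^\pm=1$, and odd if $\det u_n^\pm=-1$. By (8), the two winding numbers differ for all large $n$. But winding numbers define a homomorphism $K_0(\mathcal Q)\to\prod\mathbb Z/\bigoplus\mathbb Z$, so this contradicts (7).

Hence $\ker c_*\ne0$. With Lemma 3.3, this proves Theorem B. ∎

## 4. Proof of Theorem A

By transposition we may assume $p\ge2$. Unmarked matrix norms now mean $\|\cdot\|_{\{p,2\}}$.

Fix $r\in\{p,2\}$. Call a family $\mathcal Y$ *null* if $A^{\{p,2\}}(\mathcal Y)\to A^{\{r\}}(\mathcal Y)$ is an isomorphism on K-theory. The corresponding map between the ideals $A_0$ is always an isomorphism on K-theory, because both ideals are direct limits of the same finite-dimensional algebras.

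Let $\mathfrak C(\mathcal Y)$ be the mapping cone of the first map, modulo the mapping cone of the second. Then $\mathcal Y$ is null exactly when $K_*(\mathfrak C(\mathcal Y))=0$. The constructions of Section 2 commute with the comparison map, so they apply pointwise to mapping cones. Dividing by the cone of the ideals $A_0$, or by its path version, does not change K-theory. Thus (F1), (F2) and Lemma 2.1 hold for $\mathfrak C$.

### 4.1. Families of points

The content of the next lemma is uniformity in $n$.

**Lemma 4.1.** For $I=\{2\},\{p\},\{p,2\}$, we have $K_1(A^I(\mathrm{pt}))=0$, and rank gives an isomorphism $K_0(A^I(\mathrm{pt}))\cong\prod\mathbb Z$. In particular, uniformly bounded families are null.

*Proof.* The algebra $A^I(\mathrm{pt})$ is the direct limit of the bounded products $\prod_nM_{N_n}$. The case $I=\{2\}$ is standard, and coordinate projections realize all ranks. So it suffices to prove the following two statements.

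*(a) The map from $I=\{p,2\}$ to $I=\{2\}$ is injective on K-theory.*

Fix $N$, and give $\Omega=\{1,\dots,2N\}^N$ the uniform probability measure. For real $1\le s\le N$, define a mean zero function on $\{1,\dots,2N\}$ by
$$h_s(2j)=-h_s(2j-1)=\min(1,(s-j+1)_+).$$
Put $\tau=s/N$. Every moment $\mathbb E|h_s|^q$ with $q\ge1$ lies in $[\tau/2,\tau]$. Set
$$(J_s\xi)(\omega)=\sum_{i=1}^N\xi_ih_s(\omega_i),\qquad J_s^+=J_s^*/\mathbb Eh_s^2.$$
Then $J_s^+J_s=1$, and
$$\|J_s\xi\|_{L^p}\le C\big(\tau^{1/p}\|\xi\|_p+\tau^{1/2}\|\xi\|_2\big),\qquad\|J_s^+\|_{L^q\to\ell^q}\le2\tau^{-1/q}\quad(q\ge2).\tag{9}$$
The first bound is Rosenthal's inequality for sums of independent mean zero variables [Ros]. The second is immediate for $q=2$ and $q=\infty$, and follows in general by interpolation.

By (9) and $\|\cdot\|_{L^2}\le\|\cdot\|_{L^p}$, the homomorphisms $\Theta_s(a)=J_saJ_s^+$ are bounded for the $\{p,2\}$-norm, uniformly in $s$ and $N$. The last one, $\Theta=\Theta_N$, is the Rademacher embedding. It is a $*$-homomorphism, and
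$$\|\Theta(a)\|_{\{p,2\}}\le C\|a\|_2.\tag{10}$$

At $s=1$, Hölder's inequality and (9) give $\|J_1\|\le CN^{-1/q}$ and $\|J_1^+\|\le2N^{1/q}$, as maps between $\ell^q$ and $L^q$, for $q=2,p$. Split $\Omega$ into $N$ sets of equal size. Let $J_0\xi$ equal $\xi_i$ on the $i$th set, and let $J_0^+$ take averages over these sets. These maps obey the same bounds.

Hence $J_1J_0^+$ and $J_0J_1^+$ are uniformly bounded. They implement an equivalence between $\Theta_1$ and $a\mapsto J_0aJ_0^+=a\otimes\Pi$, where $\Pi$ is an averaging projection. Finally, $\Pi$ is joined to a rank one coordinate projection by the orthogonal projections onto the vectors $(1,\dots,1,t,0,\dots,0)$. These have norm at most $2$ on every $\ell^q$.

By Lemma 2.1, the inclusion $\prod M_{N_n}\to A^{\{p,2\}}(\mathrm{pt})$ and $\Theta$ induce the same map on K-theory. By (10), $\Theta$ factors through the $C^*$-product. Passing to the direct limit proves (a).

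*(b) The map from $I=\{p,2\}$ to $I=\{p\}$ is surjective on K-theory.*

We use the theorem of Johnson and Jones [JJ, Theorem 1]. For $a\in M_N$, it gives positive weights $\nu_i$ such that, after the diagonal isometry $\ell^p_N\to L^p(\nu)$, the operator $a$ has norm at most $C\|a\|_p$ on $L^2(\nu)$.

By approximation and scaling, we may take the weights to be integers. Split the $i$th atom into $\nu_i$ unit atoms. This gives an $\ell^p$-isometry $V$, with a contractive left inverse $V^+$ obtained by averaging, such that $\|VaV^+\|_{\{p,2\}}\le C\|a\|_p$.

One choice of weights can serve two matrices $a,a'$, with a bound depending only on $p$ and their norms. To see this, apply the theorem to $\left(\begin{smallmatrix}a&1\\1&a'\end{smallmatrix}\right)$. The off-diagonal entries force the two resulting Hilbert norms on $\mathbb C^N$ to be uniformly equivalent.

Apply this termwise to a bounded sequence of idempotents, or to the pairs $u_n-1$ and $u_n^{-1}-1$ for an invertible $u$. We obtain an equivalent representative over $A^{\{p,2\}}(\mathrm{pt})$. ∎

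### 4.2. Gluing over complexes of bounded dimension

Let $X_n$ be finite metric spaces, and let $\mathsf N_n$ be finite simplicial complexes of dimension at most $d$. Assign to each simplex $\sigma$ of $\mathsf N_n$ a set $U_\sigma\subset X_n$, with $U_\sigma\subset U_{\sigma'}$ whenever $\sigma'$ is a face of $\sigma$. Put
$$W_n=\bigcup_\sigma U_\sigma\times\sigma,\qquad\text{with metric }\ d_{X_n}(x,x')+n\|u-u'\|_1.$$
To keep $W_n$ countable, we use only points with rational barycentric coordinates.

**Lemma 4.2.** If every family formed from the sets $U_\sigma$ is null, then $\mathcal W=(W_n)$ is null.

*Proof.* Use induction on $d$. If $d=0$, the pieces of $W_n$ are at least $2n$ apart. So $\mathfrak C(\mathcal W)=\mathfrak C((U_\sigma)_{n,\sigma})$.

Let $d\ge1$, and let $\theta(u)$ be the $(d+1)$st largest barycentric coordinate of $u$. This function is $1$-Lipschitz and vanishes on the $(d-1)$-skeleton. Put $\theta_0=1/(2d+2)$ and
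$$W_n'=\{\theta\ge\theta_0\},\qquad W_n''=\{\theta\le\theta_0\}.$$
A point of $W_n'$ within distance $R$ of $W_n''$ has $\theta\le\theta_0+R/n$. Moving it radially in its simplex reaches the intersection within distance $O_d(R)$. So the decomposition is excisive.

The family $\mathcal W'$ deforms linearly onto the part over the barycentres of the $d$-simplices. The family $\mathcal W''$ deforms linearly onto the part over the $(d-1)$-skeleton, using the retraction
$$u\longmapsto\left(\frac{(u_i-\theta(u))_+}{1-(d+1)\theta(u)}\right)_i.$$
Both deformations fix $x$ and have Lipschitz constants depending only on $d$. Divide each into $n$ steps. By Lemma 2.1(2) and induction, $\mathcal W'$ and $\mathcal W''$ are null.

The intersection is uniformly bi-Lipschitz to a family of the same form as $\mathcal W$, over the disjoint union of the boundaries of the $d$-simplices. It is null by induction. Mayer–Vietoris completes the proof. ∎

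### 4.3. Dirac classes with bounds independent of the dimension

For an almost idempotent matrix $a$, let $\operatorname{rk}a$ be the rank of its spectral projection for $\operatorname{Re}z>1/2$.

**Lemma 4.3.** There is $C$, depending only on $p$, with the following property. Let $M$ be an oriented flat torus of even dimension, with Dirac operator $D$. Let $\mathcal B$ be a compact set of self-adjoint projections in $C(M,M_l(\mathbb C))$, and let $\varepsilon>0$ be small. Then there are a finite set $S\subset M$ and finite matrices $Q^\pm$, with positions in $S$ and propagation at most $1$, such that for all $b\in\mathcal B$,
$$\|Q^\pm\|\le C,\qquad\|(Q^\pm)^2-Q^\pm\|\le\varepsilon,\qquad\|[Q^\pm\otimes1,b]\|\le\varepsilon,$$
$$\operatorname{rk}\big(b(Q^+\otimes1)\big)-\operatorname{rk}\big(b(Q^-\otimes1)\big)=\operatorname{ind}D_b.\tag{11}$$
Here $D_b$ is $D$ twisted by the range of $b$.

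*Proof.* We use the trivial spinor bundle, with Hilbert fibre $\mathbb S$ and grading $\gamma$. Thus $D^2=\nabla^*\nabla=:\Delta$. We first show that, for $1<q\le2$ and smooth $\psi$,
$$\|D\psi\|_q^2\le\Big(2+\frac1{q-1}\Big)\|\psi\|_q\|\Delta\psi\|_q.\tag{12}$$

For $\delta>0$, put $w=(|\psi|^2+\delta)^{(q-2)/2}$ and $\mathcal E=\operatorname{Re}\int\langle\Delta\psi,w\psi\rangle$. We have
$$|\psi||\nabla w|\le(2-q)w|\nabla\psi|,\qquad\mathcal E\le\|\Delta\psi\|_q\|\psi\|_q^{q-1}.$$
Integration by parts with $\Delta=\nabla^*\nabla$ gives $\mathcal E\ge(q-1)\int w|\nabla\psi|^2$. Clifford multiplication by $\nabla w$ has norm $|\nabla w|$, so integration by parts with $\Delta=D^2$ gives
$$\mathcal E\ge\int w|D\psi|^2-\int w|D\psi||\nabla\psi|\ge\tfrac12\int w|D\psi|^2-\tfrac12\int w|\nabla\psi|^2.$$
Thus $\int w|D\psi|^2\le(2+\frac1{q-1})\mathcal E$. By Hölder's inequality,
$$\|D\psi\|_q^2\le\big\|(|\psi|^2+\delta)^{1/2}\big\|_q^{2-q}\int w|D\psi|^2.$$
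Letting $\delta\to0$ proves (12).

For $\hbar>0$, put
$$R=(1+\hbar^2\Delta)^{-1},\qquad P^-=\tfrac12(1-\gamma),\qquad P^+=P^-+(\gamma+\hbar D)R.$$
Here $P^+$ is the orthogonal projection onto the graph of $\hbar D^+$. The operator $R$ is convolution with a probability measure, so $\|R\|_q\le1$ and $\|\hbar^2\Delta R\|_q\le2$. By (12) and duality, $P^\pm$ are bounded on $L^p(M;\mathbb S)$ by a constant depending only on $p$.

Apply the Rademacher maps $J_N,J_N^+$ of Lemma 4.1 to the fibre $\mathbb S$. We may then regard $P^\pm$ as projections on the scalar spaces $L^q(M\times\Omega)$, $q=2,p$, again with bounds depending only on $p$. All remaining choices may depend on $M$ and $\mathcal B$.

The difference $P^+-P^-$ is convolution with the periodization of $\hbar^{-\dim M}\kappa(\cdot/\hbar)$. The matrix function $\kappa$ is integrable, since it is built from the Bessel kernel of $(1+\Delta)^{-1}$ and its first derivatives. As $\hbar\to0$, the mass of the kernel outside the ball of radius $1/2$ tends to zero. By equicontinuity of $\mathcal B$, the commutators $[P^+\otimes1,b]$ also tend to zero, uniformly in $b\in\mathcal B$.

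Fix a small $\hbar$. Approximate the kernel in $L^1$ by a continuous one supported in that ball, and call the resulting operator $P'$. Let $\mathbb E$ average over the congruent cells of a fine grid, and let $S$ be the set of cell centres. On the range of $\mathbb E$, put
$$Q^-=\mathbb EP^-,\qquad Q^+=Q^-+\mathbb EP'\mathbb E.$$
Replace each $b$ by its values at the centres. With suitable choices, $P^\pm$ is as close as we wish to $Q^\pm\oplus(1-\mathbb E)P^-$, and each $b$ is as close as we wish to its replacement. This proves the norm and propagation estimates.

For (11), work on $L^2$. By compactness and approximation, it suffices to consider finitely many smooth $b$. The operator $D\otimes1$ differs from $bDb+(1-b)D(1-b)$ by a bounded operator. After scaling by $\hbar$, their graph projections therefore differ by $O(\hbar)$. The $b$-part of the second graph projection has relative index $\operatorname{ind}D_b$ with respect to $bP^-$. Relative index is stable under small perturbations, and the common summand on the range of $1-\mathbb E$ contributes zero. What remains is (11). ∎

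### 4.4. The fibering argument

**Proposition 4.4.** If $\mathfrak X$ has finite height, then every family of finite subsets of members of $\mathfrak X$ is null.

*Proof.* Use induction on the height, starting with Lemma 4.1. Let $\mathcal X=(X_n)$ be such a family, with each $X_n$ nonempty. Let $g_n:X_n\to Y$ be the controlled maps from the definition of height. Let $f:Y\to E$ be a coarse embedding into a space with Property (H). Moving $f$ by a bounded amount, we may assume that its image lies in $\bigcup E_j$. Put $f_n=fg_n$.

We construct an endomorphism of $K_*(\mathfrak C(\mathcal X))$ that is both the identity and zero.

*Step 1: Bott projections.* Choose $E_j\supset f_n(X_n)$. Let $V_n$ be whichever of $E_j$ and $E_j\oplus_2\mathbb R$ has even dimension. Extend the sphere homeomorphism homogeneously, and by the identity on $\mathbb R$. This gives norm-preserving homeomorphisms from the $V_n$ onto Euclidean spaces, with a common modulus of continuity on the unit balls.

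Compose these with the Bott projection
$$z\longmapsto\tfrac12\big(1+\cos(\pi|z|)\gamma+\sin(\pi|z|)\,\mathrm{cl}(z/|z|)\big),\qquad|z|\le1,$$
and then with $\Theta$. Here $\mathrm{cl}$ is self-adjoint Clifford multiplication on spinors, and the displayed map is Lipschitz with an absolute constant.

We obtain projection-valued functions $\beta_n$ on $V_n$, equal to a constant $\beta_n^\infty$ outside the open unit ball. The class $[\beta_n]-[\beta_n^\infty]$ generates $K^0_c(V_n)$. By (10), the $\beta_n$ are uniformly bounded and have a common modulus of continuity $\omega$ in the $\{p,2\}$-norm.

Let $B_n\subset V_n$ be the closed ball of radius $n+1+\max_x\|f_n(x)\|$ about $0$. Let $M_n$ be a quotient of $V_n$ by a lattice so sparse that $B_n$ embeds. For $x\in X_n$, $\rho\ge1$ and $0\le t\le1$, set
$$b_x^{\rho,t}(v)=\beta_n\Big(\frac{v-tf_n(x)}{\min(\rho,n)}\Big)\qquad(v\in B_n),$$
and extend this function to $M_n$ by $\beta_n^\infty$. By the index theorem, we can orient $M_n$ so that
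$$\operatorname{ind}D_{b_x^{\rho,t}}-\operatorname{ind}D_{\beta_n^\infty}=1.\tag{13}$$

*Step 2: nerves and metrics.* Fix an integer $\rho\ge1$. The sets $\{y:\|f(y)-v\|\le\rho\}$ have uniformly bounded diameter. Since $Y$ is finitistic, it has a uniformly bounded cover $\mathcal U_\rho$ of finite multiplicity such that each of these sets lies in a member.

Apply the construction of §4.2 to the nerve of the sets $g_n^{-1}(U)$, $U\in\mathcal U_\rho$, taking the $U_\sigma$ to be their intersections. The resulting family $\mathcal W_\rho$ is null, by Lemma 4.2 and the induction hypothesis.

The sets
$$O_U=\{v\in B_n:\|v-f_n(x)\|>\rho\text{ for all }x\notin g_n^{-1}(U)\},\qquad g_n^{-1}(U)\ne\emptyset,$$
form a finite open cover of $B_n$. Let $\pi_{n,\rho}$ be a subordinate partition of unity, viewed as a vector of barycentric coordinates. If $\|v-f_n(x)\|\le\rho$, then $x\in g_n^{-1}(U)$ for every $U$ in the support of $\pi_{n,\rho}(v)$.

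Choose a flat metric on $M_n$, and scale it up until
$$d_{M_n}(v,v')\le n\ \Longrightarrow\ \|\pi_{n,\rho}(v)-\pi_{n,\rho}(v')\|_1\le1/n\tag{14}$$
for all $v,v'\in B_n$ and all integers $\rho\le n$. This is possible by compactness.

Apply Lemma 4.3 to the compact set consisting of $\beta_n^\infty$ and all the $b_x^{\rho,t}$, with errors $\varepsilon_n\to0$. We obtain $S_n$ and $Q_n^\pm$. Let $\mathcal P=(X_n\times S_n)$ with the sum metric, and let $\mathrm{pr}:\mathcal P\to\mathcal X$ be the projection.

Let $\mathcal Z_\rho\subset\mathcal P$ consist of the pairs $(x,v)$ with $n\ge\rho$, $v\in B_n$ and $\|v-f_n(x)\|\le\rho$. By (14), the formula $(x,v)\mapsto(x,\pi_{n,\rho}(v))$ defines a controlled map $\mathcal Z_\rho\to\mathcal W_\rho$. Here we move $\pi_{n,\rho}(v)$ by at most $1/n$ to a rational point of the same simplex. So $\mathrm{pr}|_{\mathcal Z_\rho}$ factors through a null family, and
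$$\mathrm{pr}_*:K_*(\mathfrak C(\mathcal Z_\rho))\to K_*(\mathfrak C(\mathcal X))\quad\text{is zero.}\tag{15}$$

*Step 3: twisting.* Define uniformly bounded linear maps $\mathfrak C(\mathcal X)\to\mathfrak C(\mathcal P)$ by
$$\varphi^\pm_{\rho,t}(T)=b^{\rho,t}(T\otimes Q^\pm\otimes1),\qquad\varphi^\pm_\infty(T)=\beta^\infty(T\otimes Q^\pm\otimes1).$$
At position $(x,v)$, the operator $b^{\rho,t}$ acts by $b_x^{\rho,t}(v)$ on the last tensor factor. These maps are continuous in $\rho$, because the $\beta_n$ have a common modulus of continuity.

We claim that they are asymptotically multiplicative as $\rho\to\infty$, uniformly in $t$. Modulo sequences tending to zero, $Q^\pm$ is idempotent and commutes with the other factors. So only $[b^{\rho,t},T\otimes1]$ needs an estimate.

Let $T$ have finite propagation. Choose $R>0$ so that $(T_n)_{xx'}\ne0$ implies $d(g_nx,g_nx')\le R$. Partition $Y$ into sets forming finitely many, say $d$, uniformly bounded $3R$-disjoint families. For a set $U$ of this partition, let $\chi_U$ be the characteristic function of $g_n^{-1}(U)$. Let $L$ bound the diameters of the images under $f$ of the $R$-neighbourhoods of these sets.

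For fixed $x_U\in g_n^{-1}(U)$, the operator $b_{x_U}^{\rho,t}$ commutes with $T_n\otimes1$. Subtracting it from $b^{\rho,t}$ gives
$$\|[b^{\rho,t},T_n\otimes1]\chi_U\|\le2\omega(L/\rho)\|T_n\|\qquad(n\ge\rho).$$
Within one of the $d$ families, these operators have disjoint row supports and disjoint column supports. Hence
$$\|[b^{\rho,t},T_n\otimes1]\|\le2d\,\omega(L/\rho)\|T_n\|\qquad(n\ge\rho).$$
This holds separately for the exponents $2$ and $p$, and so proves the claim.

Thus the $\varphi^\pm_{\rho,t}$ are asymptotic morphisms in the parameter $\rho$. They induce maps on K-theory in the usual way: after suspending, send an invertible $1+a$ to $1+\varphi_{\rho,t}^\pm(a)$ for large $\rho$. Write
$$\Psi_t=(\varphi^+_{\cdot,t})_*-(\varphi^-_{\cdot,t})_*-(\varphi^+_\infty)_*+(\varphi^-_\infty)_*.$$
Letting $t$ vary gives asymptotic morphisms into the path version of $\mathfrak C(\mathcal P)$. By Lemma 2.1, $\Psi_0=\Psi_1$.

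*Step 4: $\mathrm{pr}_*\Psi_0$ is the identity.* At $t=0$, the function $b_x^{\rho,0}$ does not depend on $x$. So the $\varphi^\pm_{\rho,0}$ are homomorphisms, and by homotopy we may set $\rho=1$.

After applying $\mathrm{pr}$, each of the four maps has the form $T\mapsto T\otimes e$, where $e\in A^{\{p,2\}}(\mathrm{pt})$ is an idempotent obtained by functional calculus. The induced map is additive in $e$ and invariant under equivalence of idempotents. It therefore depends only on $[e]\in K_0(A^{\{p,2\}}(\mathrm{pt}))$.

By (11) and (13), the alternating sum of the four ranks is $1$ for every $n$. By Lemma 4.1, the alternating sum of the four classes is the class of a sequence of rank one coordinate projections. Hence $\mathrm{pr}_*\Psi_0=\mathrm{id}$.

*Step 5: $\mathrm{pr}_*\Psi_1$ is zero.* Let $\mathcal J\subset\mathfrak C(\mathcal P)$ be the closure of the increasing union of the ideals near the $\mathcal Z_\rho$. The function $b^{\rho,1}-\beta^\infty$ is supported on $\mathcal Z_{\lceil\rho\rceil}$ for large $n$. So $\varphi^\pm_{\rho,1}$ and $\varphi^\pm_\infty$ agree modulo $\mathcal J$.

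By exactness, the image of $\Psi_1$ comes from $K_*(\mathcal J)=\varinjlim_\rho K_*(\mathfrak C(\mathcal Z_\rho))$. By (15), $\mathrm{pr}_*\Psi_1=0$.

Steps 3–5 give $K_*(\mathfrak C(\mathcal X))=0$. ∎

### 4.5. End of the proof

Replace $X$ by a locally finite, coarsely dense subset. This does not change its Roe algebras up to isomorphism, and it does not increase the height.

Let $B^I(X)$ be the completion of the finite propagation matrices on $X\times\mathbb N$ that have finite $I$-norm and finitely supported blocks. Approximating the countably many compact blocks with summable errors shows that $B^{\{r\}}(X)=B^r(X)$.

Fix $x_0\in X$. As in [WY], consider the finite annuli
$$Z_n=\{x:n^3-n\le d(x,x_0)\le(n+1)^3+n+1\},\qquad n\ge0.$$
The union of the even annuli and the union of the odd annuli form an excisive decomposition of $X$, because the widths of the overlaps tend to infinity.

Each of these two unions, and their intersection, has the form $F=\bigsqcup F_n$, with $F_n$ finite and $d(F_n,F\setminus F_n)\to\infty$. The quotient of $B^I(F)$ by the closure of the finite matrices is $A^I((F_n))/A_0^I((F_n))$. That closure is a direct limit of matrix algebras, so the comparison maps are K-theory isomorphisms on it.

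By Proposition 4.4 and the five lemma, $B^{\{p,2\}}(F)\to B^r(F)$ is an isomorphism on K-theory. By Mayer–Vietoris, the same holds for $X$. Taking $r=p$ and $r=2$ gives
$$K_*(B^p(X))\xleftarrow{\ \cong\ }K_*(B^{\{p,2\}}(X))\xrightarrow{\ \cong\ }K_*(C^*(X)).$$
This proves Theorem A. ∎
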